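\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\G}{\mathcal{G}^{(n)}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\OP}{O_{\mathbb{P}}}

\begin{document}
\title{A short proof of the giant component fluctuations via Prim's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorems for the size of the giant component of the Erd\H{o}s--R\'enyi graph process. They are due to Enriquez, Faraud and Lemaire in the super-critical regime, and to Corujo, Lemaire and Limic in the barely super-critical regime. An explicit formula turns the edge weights selected by Prim's algorithm into a walk with independent exponential steps. At every time, the components of the graph are delimited by the records of this walk minus a linear drift. One argument then covers both regimes. It uses the invariance principle for independent summands and Doob's inequality, and no earlier result on random graphs or coalescents.
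\end{abstract}

\section{Introduction and main results}

In the Erd\H{o}s--R\'enyi graph $\mathrm{ER}(n,p)$, the edges of the complete graph on $\{1,\dots,n\}$ are kept independently with probability $p$. To let $p$ vary, give the edges independent exponential arrival times of rate $1$, and let $\G(s)$ consist of the edges that have arrived by time $s$. Then $\G(s)$ is distributed as $\mathrm{ER}(n,1-\mathrm{e}^{-s})$. The \emph{size} of a connected component is its number of vertices.

\subsection{The super-critical regime}

Let $L_n^{\mathrm{sc}}(c)$ be the largest component size in $\G(c/n)$. Erd\H{o}s and R\'enyi \cite{ER} showed that for $c>1$ it is asymptotic to $\rho(c)n$, where $\rho(c)\in(0,1)$ is determined by
\[
1-\rho(c)=\mathrm{e}^{-c\rho(c)}.
\]
For fixed $c$, the fluctuations are Gaussian and of order $\sqrt n$. This goes back to Stepanov \cite{Stepanov}; see also Martin-L\"of \cite{ML} and Pittel \cite{Pittel}. Recent work at a fixed parameter includes a proof by local approximation due to Anastos, Erde, Kang and Pfenninger \cite{AEKP}, and an extension to general type spaces by Ma and Sun \cite{MS}.

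\subsection{The barely super-critical regime}

Let $\epsilon_n>0$ satisfy $\epsilon_n\to0$ and $n\epsilon_n^3\to\infty$, and let $L_n^{\mathrm{bsc}}(t)$ be the largest component size in $\G((1+t\epsilon_n)/n)$. For $t>0$ it is asymptotic to $2tn\epsilon_n$, by work of Bollob\'as \cite{Bollobas} and {\L}uczak \cite{Luczak}. Its asymptotic normality for fixed $t$ was obtained by Pittel and Wormald \cite{PW} by enumeration, and again by Bollob\'as and Riordan \cite{BR} with a random walk.

\subsection{Motivation and main results}

We are concerned with the process versions of these results. Let $B$ be a standard Brownian motion and $\Pi$ a standard Brownian bridge. The symbol $\Longrightarrow$ stands for weak convergence in the Skorokhod topology as $n\to\infty$.

\begin{theorem}[Super-critical case, \cite{EFL} and {\cite[Theorem 1.1]{CLL}}]\label{thm:sc}
For $1<c_0<c_1$,
\[
\left(\sqrt n\left(\frac{L_n^{\mathrm{sc}}(c)}{n}-\rho(c)\right)\right)_{c\in[c_0,c_1]}
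\Longrightarrow
\left(\frac{\Pi(\rho(c))}{1-c(1-\rho(c))}\right)_{c\in[c_0,c_1]}.
\]
\end{theorem}

\begin{theorem}[Barely super-critical case, {\cite[Theorem 1.2]{CLL}}]\label{thm:bsc}
If $\epsilon_n\to0$ and $n\epsilon_n^3\to\infty$, then for $0<t_0<t_1$,
\[
\left(\sqrt{n\epsilon_n^3}\left(\frac{L_n^{\mathrm{bsc}}(t)}{n\epsilon_n}-\frac{\rho(1+t\epsilon_n)}{\epsilon_n}\right)\right)_{t\in[t_0,t_1]}
\Longrightarrow
\left(\frac{B(2t)}{t}\right)_{t\in[t_0,t_1]}.
\]
\end{theorem}

Enriquez, Faraud and Lemaire \cite{EFL} proved Theorem \ref{thm:sc} by estimating the increments of the giant over short time intervals. Bhamidi, Budhiraja and Sakanaveeti \cite{BBS} derive it from an infinite-dimensional limit theorem for component counts. Corujo, Lemaire and Limic \cite{CLL} gave a shorter proof, and obtained Theorem \ref{thm:bsc}, from Limic's encoding of the multiplicative coalescent by simultaneous breadth-first walks \cite[Proposition 5]{Limic}. Clancy \cite{Clancy} extended their method to super-critical rank-one graphs.

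The proof below keeps the plan of \cite{BR,CLL}: encode the components by a walk, and linearize its drift where the giant ends. It is simpler than that of \cite{CLL} in three respects.
\begin{itemize}
\item No encoding theorem is imported. The walk is an explicit function of the arrival times, and its properties are checked directly in Lemma \ref{lem:encoding}.
\item The walk has independent steps, so one classical invariance principle serves both regimes. It replaces the empirical process theorem used in \cite{CLL} for the first regime and the semimartingale analysis used for the second.
\item The error terms are controlled by two pathwise inequalities, valid at all times simultaneously. Inequality \eqref{eq:left} handles the start of the giant, and \eqref{eq:other} handles the later components. For the latter task in the barely super-critical regime, \cite{CLL} combines a further result on the law of the excursion levels with a stopping time argument for the graph process.
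\end{itemize}
Section \ref{sec:encoding} constructs the walk, and Section \ref{sec:proof} proves the two theorems together.

\subsection{Conclusions and scope}

The proof also shows that the second largest component is negligible compared with the giant, uniformly over the time interval (Lemma \ref{lem:other}, where $x_0$ can be arbitrarily small). The independence of the steps relies on all edges having the same rate. We make no claim about the inhomogeneous models of \cite{BBS,Clancy}, or about surplus edges.

\section{Prim's algorithm and a walk with independent steps}\label{sec:encoding}

Fix $n\ge2$, and define the \emph{weight} of an edge as $n$ times its arrival time. The weights are independent exponential variables of mean $n$, almost surely distinct, and $\G(c/n)$ consists of the edges of weight at most $c$.

Prim's algorithm \cite{Prim} orders the vertices as follows. Put $u_1=1$. At step $k\in\{1,\dots,n-1\}$, the \emph{candidates} are the edges between $V_k=\{u_1,\dots,u_k\}$ and its complement. Select the lightest candidate, and let $w_k$ be its weight and $u_{k+1}$ its endpoint outside $V_k$. Put $w_0=w_n=\infty$, and call $k\in\{0,\dots,n\}$ a \emph{$c$-cut} if $w_k>c$.

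Broutin and Marckert \cite{BM} used this order to study the critical window, exploiting the fact that the components are intervals in it. Their walk counts neighbours in the graph at a given time. We use instead
\begin{equation}\label{eq:defS}
S_k:=\sum_{i=1}^k m_{i,k}\quad(0\le k<n),\qquad\text{where } m_{i,k}:=\max(w_i,\dots,w_k),
\end{equation}
with the conventions $S_0=0$ and $m_{k,k-1}=0$.

\begin{lemma}[Encoding]\label{lem:encoding}\leavevmode
\begin{itemize}
\item[(i)] The variables $E_k:=(1-k/n)(S_k-S_{k-1})$, $1\le k<n$, are independent and exponential with rate $1$.
\item[(ii)] Let $c>0$ and let $a<b$ be consecutive $c$-cuts. Then $\{u_{a+1},\dots,u_b\}$ is a component of $\G(c/n)$, and
\begin{equation}\label{eq:cuts}
S_k-S_a\le c(k-a)\ \text{ for } a\le k<b,\qquad S_b-S_a>c(b-a)\ \text{ if } b<n,\qquad S_a\ge ca.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Condition on the edges selected before step $k$ and on their weights. This determines $V_k$ and $E_1,\dots,E_{k-1}$. The conditioning imposes a separate lower bound on the weight of each other edge, and nothing else: it must exceed $w_j$ for every step $j<k$ at which the edge was a candidate. So these weights remain independent. The $n-k$ edges from $u_i$ to the complement of $V_k$ were candidates at steps $i,\dots,k-1$. By lack of memory, each has weight $m_{i,k-1}$ plus an exponential variable of mean $n$. The conditional probability of $\{w_k>y\}$ is therefore $\mathrm{e}^{-H(y)}$, where
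\[
H(y)=\frac{n-k}{n}\sum_{i=1}^k(y-m_{i,k-1})^+ .
\]
Since $H$ is an increasing bijection of $[0,\infty)$, the variable $H(w_k)$ is conditionally exponential with rate $1$. Finally $(w_k-m_{i,k-1})^+=m_{i,k}-m_{i,k-1}$, so $H(w_k)=E_k$.

(ii) No edge of $\G(c/n)$ leaves $V_a$ or $V_b$ (here $V_0=\emptyset$). For $a<k<b$, the edge selected at step $k$ belongs to $\G(c/n)$, so it joins $u_{k+1}$ to $V_k\setminus V_a$. Hence $V_b\setminus V_a$ is a component. Next, for $a<k<n$,
\[
S_k-S_a=\sum_{1\le i\le a}(m_{i,k}-m_{i,a})+\sum_{a<i\le k}m_{i,k}.
\]
If $k<b$, then $w_{a+1},\dots,w_k\le c<w_a$, so the first sum vanishes and each term of the second is at most $c$. If $k=b$, the first sum is non-negative and each term of the second is at least $w_b>c$. This gives the first two inequalities. The third follows by summing the second over the preceding components.
\end{proof}

\begin{remark}
By \eqref{eq:cuts}, the $c$-cuts smaller than $n$ are the strict record times of $k\mapsto S_k-ck$. By (i), $(S_k/n)_k$ has the law of $(\xi_{(k+1)}-\xi_{(1)})_k$, where the $\xi_{(k)}$ are the order statistics of $n$ independent rate $1$ exponential variables. Thus, as a statement about laws, Lemma \ref{lem:encoding} is the equal-mass case of Limic's encoding \cite{Limic} with the axes exchanged. See also the tilt representation of Martin and R\'ath \cite{MR}, and the earlier work of Armend\'ariz and Uribe Bravo discussed in these two papers. What we add is the realization \eqref{eq:defS} on the graph itself, and the short proof it allows. The function $H$ measures accumulated exposure, in the spirit of Sellke's construction of epidemics \cite{Sellke}.
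\end{remark}

\section{The super-critical and barely super-critical cases}\label{sec:proof}

For Theorem \ref{thm:sc}, take $\epsilon=1$ and $t_i=c_i-1$. For Theorem \ref{thm:bsc}, take $\epsilon=\epsilon_n$. In both cases $t$ ranges over $[t_0,t_1]$, and we write
\[
\theta=\lim_n\epsilon\in\{0,1\},\qquad c=1+t\epsilon,\qquad N=n\epsilon\to\infty,\qquad \omega=\sqrt{n\epsilon^3}\to\infty.
\]
Let $L_n(t)$ be the largest component size in $\G(c/n)$. \emph{All $\oP$ and $\OP$ terms are uniform in $t$}, and a statement holds \emph{w.h.p.}\ if, with probability tending to $1$, it holds for all $t$ simultaneously.

\subsection{The concentration of the giant component size}

The drift of the walk is described by
\[
h_\epsilon(x):=\frac x2+\frac{\epsilon x^2}{3}+\frac{\epsilon^2x^3}{4}+\cdots,\qquad 0\le x<1/\epsilon,
\]
and by its limit $h_\theta$ (with $1/0=\infty$). These are increasing bijections onto $[0,\infty)$, and
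\begin{equation}\label{eq:h}
-\log(1-\epsilon x)=\epsilon x\,(1+\epsilon h_\epsilon(x)),\qquad
h_\epsilon'\ge\frac12,\qquad
h_\epsilon(x)+xh_\epsilon'(x)=\frac{x}{1-\epsilon x}.
\end{equation}
Define the following functions of $t$:
\[
r_n:=h_\epsilon^{-1}(t),\qquad r:=h_\theta^{-1}(t),\qquad v:=\frac{r}{1-\theta r}.
\]
By \eqref{eq:h},
\begin{equation}\label{eq:slope}
r_n=\frac{\rho(1+t\epsilon)}{\epsilon}\qquad\text{and}\qquad v-t=r\,h_\theta'(r)\ge\frac r2 .
\end{equation}
Fix $x_0,x_1$ with $0<x_0<r(t_0)<r(t_1)<x_1<1/\theta$. We take $n$ large, so that $1-\epsilon x_1$ is bounded below by a positive constant. Then $h_\epsilon\to h_\theta$ and $h_\epsilon'\to h_\theta'$ uniformly on $[0,x_1]$. Also $|r_n-r|\le2|h_\theta(r)-h_\epsilon(r)|\to0$ uniformly in $t$.

For $x\in[0,x_1]$, put
\[
Z_n^t(x):=\frac{S_{\lfloor Nx\rfloor}-cNx}{\sqrt N},\qquad
B_n(x):=\frac{S_{\lfloor Nx\rfloor}+n\log(1-\epsilon x)}{\sqrt N}.
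\]
The first identity in \eqref{eq:h} splits $Z_n^t$ into a drift and a noise that does not depend on $t$:
\begin{equation}\label{eq:split}
Z_n^t(x)=\omega x\,(h_\epsilon(x)-t)+B_n(x).
\end{equation}
The three lemmas of this subsection are proved in Section \ref{sec:lemmas}.

\begin{lemma}[Fluctuations of the walk]\label{lem:noise}
We have $B_n\Longrightarrow\big(B(x/(1-\theta x))\big)_{x\in[0,x_1]}$.
\end{lemma}

Since the limit is continuous, it follows that for any random $\delta_n=\oP(1)$,
\begin{equation}\label{eq:tight}
\sup_x|B_n(x)|=\OP(1),\qquad \sup_{|x-y|\le\delta_n}|B_n(x)-B_n(y)|=\oP(1).
\end{equation}

We follow the component that covers position $Nx_0$ in Prim's order. For each $t$, let $a,b$ be the consecutive $c$-cuts with $a\le Nx_0<b$, and put $\alpha=a/N$ and $\beta=b/N$.

\begin{lemma}[Control of the endpoints]\label{lem:ends}
W.h.p.\ $\beta\le x_1$. Moreover, $\omega\alpha=\oP(1)$ and $Z_n^t(\beta)=\oP(1)$.
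\end{lemma}

Take $x=\beta$ in \eqref{eq:split} and recall that $t=h_\epsilon(r_n)$. By Lemma \ref{lem:ends} and the mean value theorem,
\begin{equation}\label{eq:mvt}
\beta\,h_\epsilon'(\gamma)\cdot\omega(\beta-r_n)=-B_n(\beta)+\oP(1)
\end{equation}
for some $\gamma$ between $\beta$ and $r_n$. As $\beta h_\epsilon'(\gamma)\ge x_0/2$, this gives $\beta-r_n=\OP(1/\omega)$, and hence
\begin{equation}\label{eq:lln}
\beta=r+\oP(1),\qquad \gamma=r+\oP(1).
\end{equation}

\begin{lemma}[Control of the other components]\label{lem:other}
W.h.p., every component of $\G(c/n)$ other than $\{u_{a+1},\dots,u_b\}$ has size at most $Nx_0$.
\end{lemma}

Since $\beta-\alpha=r+\oP(1)$ and $r\ge r(t_0)>x_0$, we conclude that w.h.p.\ $L_n(t)=N(\beta-\alpha)$.

\subsection{The fluctuations of the giant component size}

\begin{proof}[Proof of Theorems \ref{thm:sc} and \ref{thm:bsc}]
By \eqref{eq:lln} and \eqref{eq:slope}, $\beta h_\epsilon'(\gamma)=v-t+\oP(1)$. By \eqref{eq:lln} and \eqref{eq:tight}, $B_n(\beta)=B_n(r)+\oP(1)$. Substituting in \eqref{eq:mvt} and using $\omega\alpha=\oP(1)$, we get
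\[
\omega\left(\frac{L_n(t)}{N}-\frac{\rho(1+t\epsilon)}{\epsilon}\right)=-\frac{B_n(r(t))}{v(t)-t}+\oP(1).
\]
The function $r$ is continuous and increasing, and $v(t)-t$ is continuous and positive. By Lemma \ref{lem:noise}, the continuous mapping theorem and the symmetry of $B$, the right-hand side converges weakly to
\[
\left(\frac{B(v(t))}{v(t)-t}\right)_{t\in[t_0,t_1]}.
\]
If $\theta=0$, then $v=r=2t$, which gives Theorem \ref{thm:bsc}. If $\theta=1$, then $r=\rho(c)$ and
\[
v=\frac{\rho(c)}{1-\rho(c)},\qquad v-t=\frac{1-c(1-\rho(c))}{1-\rho(c)}.
\]
This gives Theorem \ref{thm:sc}, because $x\mapsto(1-x)B(x/(1-x))$ is a standard Brownian bridge.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:noise}, \ref{lem:ends} and \ref{lem:other}}\label{sec:lemmas}

We use the invariance principle of Donsker and Prokhorov \cite{Prokhorov} in the following form, which is also a special case of \cite[Theorem 7.1.4]{EK}.

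\begin{thm}[Invariance principle]
For each $n$, let $(\zeta_{n,j})_{1\le j\le Nx_1}$ be independent centred variables. Suppose that $\sum_j\mathbb{E}\zeta_{n,j}^4\to0$ and that $\sum_{j\le Nx}\mathbb{E}\zeta_{n,j}^2\to\sigma^2(x)$ for every $x\in[0,x_1]$, with $\sigma^2$ continuous. Then $\big(\sum_{j\le Nx}\zeta_{n,j}\big)_x\Longrightarrow\big(B(\sigma^2(x))\big)_x$ on $[0,x_1]$.
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
By Lemma \ref{lem:encoding}(i), $S_k=\sum_{j\le k}E_j/(1-j/n)$. On $[0,Nx_1]$, the function $y\mapsto(1-y/n)^{-1}$ is monotone and bounded uniformly in $n$. Comparing sums with integrals gives, uniformly in $x\le x_1$,
\[
\mathbb{E}S_{\lfloor Nx\rfloor}=-n\log(1-\epsilon x)+O(1),\qquad
\operatorname{Var}S_{\lfloor Nx\rfloor}=\frac{Nx}{1-\epsilon x}+O(1).
\]
It remains to apply the invariance principle to $\zeta_{n,j}=N^{-1/2}(E_j-1)/(1-j/n)$, whose fourth moments add up to $O(1/N)$.
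\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ends}]
There is $\kappa>0$ such that $h_\epsilon(x_0)\le t_0-\kappa$ and $h_\epsilon(x_1)\ge t_1+\kappa$ for large $n$. Since $\alpha\le x_0$, \eqref{eq:split} gives
\begin{equation}\label{eq:left}
Z_n^t(\alpha)+\kappa\,\omega\alpha\le B_n(\alpha),
\end{equation}
and $Z_n^t(\alpha)\ge0$ by \eqref{eq:cuts}. The right-hand side is $\OP(1)$, so $\alpha=\oP(1)$. As $B_n(0)=0$, \eqref{eq:tight} shows that the right-hand side is in fact $\oP(1)$. Hence so are $\omega\alpha$ and $Z_n^t(\alpha)$.

By \eqref{eq:cuts}, $Z_n^t(x)\le Z_n^t(\alpha)$ for all $x\in[\alpha,\beta)$ with $x\le x_1$. But $Z_n^t(x_1)\ge\kappa\omega x_1+B_n(x_1)$, which exceeds $Z_n^t(\alpha)$ w.h.p. So w.h.p.\ $\beta\le x_1$, and in particular $b<n$. Then \eqref{eq:cuts} gives
\[
Z_n^t(\beta-)\le Z_n^t(\alpha)<Z_n^t(\beta).
\]
The jumps of $Z_n^t$ are those of $B_n$, which are $\oP(1)$ by \eqref{eq:tight}. Thus $Z_n^t(\beta)=\oP(1)$.
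\end{proof}

The last lemma expresses the classical fact that the graph left after the giant is sub-critical. Its proof uses \eqref{eq:lln}, which was derived from the two previous lemmas only.

\begin{proof}[Proof of Lemma \ref{lem:other}]
Let $g=\lfloor Nx_0\rfloor$. The components before the cut $a$ have total size $a\le g$, so only those after $b$ need attention. Put
\[
T_k=E_1+\dots+E_k,\qquad \eta=\max_{g\le k<n}|T_k/k-1|,\qquad \delta=3\eta n/g.
\]
The averages $T_k/k$ form a reverse martingale, so Doob's $L^2$ inequality gives $\mathbb{E}\eta^2\le4\operatorname{Var}(T_g/g)=4/g$. Hence $\delta=\OP(ng^{-3/2})=\OP(1/\omega)$.

Suppose that the component following a $c$-cut $j\ge b$ has more than $g$ vertices. Then $j\ge g$ and $j+g<n$. By \eqref{eq:cuts} and Lemma \ref{lem:encoding}(i),
\begin{equation}\label{eq:other}
\Big(1-\frac jn\Big)cg\ \ge\ \Big(1-\frac jn\Big)(S_{j+g}-S_j)\ \ge\ T_{j+g}-T_j\ \ge\ g-3\eta j .
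\end{equation}
Dividing by $g\epsilon$ and rearranging gives $t\ge(c-\delta)j/N$. On the event $\{\delta\le1\}$, whose probability tends to $1$, this implies $t\ge(c-\delta)\beta$. On the other hand, by \eqref{eq:lln},
\[
(c-\delta)\beta-t=(1+\theta t)r-t+\oP(1)=(1-\theta r)(v-t)+\oP(1),
\]
and $(1-\theta r)(v-t)\ge(1-\theta x_1)x_0/2>0$ by \eqref{eq:slope}. So w.h.p.\ there is no such $j$.
\end{proof}

\end{document}
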